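\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}

\title[Optimal Lipschitz bounds for quasilinear parabolic equations]{Optimal Lipschitz bounds for quasilinear parabolic equations with a given initial modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive continuous coefficient $\alpha$ we characterize the concave initial moduli of continuity which yield Lipschitz bounds at all positive times for periodic solutions of $u_t=\alpha(u')u''$, and we estimate the best such bound from both sides. We also settle a conjecture of Andrews and Clutterbuck: the homothetic solutions they predicted always exist, but need not determine the optimal modulus of continuity.
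\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we study how much continuity of the initial data is needed for solutions of
\begin{equation}\label{eq:flow}
\frac{\partial u}{\partial t}=\alpha(u')u''
\end{equation}
to become Lipschitz immediately. The coefficient $\alpha$ is positive and continuous, and nothing else is assumed. If it decays quickly at infinity then a vertical tangent can survive for a positive time. Our aim is to decide exactly when this happens, and to find the size of the gradient when it does not.

Andrews and Clutterbuck \cite{AC1}, refining a doubling argument of Kruzhkov, reduced the problem to the study of one concave solution, whose initial value is the modulus of continuity $\psi$. They deduced that an oscillation bound gives an upper gradient bound if and only if $\int_0^\infty s\alpha(s)\,ds=\infty$. For a general concave modulus they gave the sufficient condition
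\begin{equation}\label{eq:AC}
\inf_{p\geq0}\frac{b(p)}{\sqrt{H(p)}}=0,\quad\text{where}\quad b(p)=\sup_x\{\psi(x)-px\},\quad H(p)=\int_p^\infty(s-p)\alpha(s)\,ds
\end{equation}
(this is \cite[Theorem 7]{AC1}, restricted to non-negative slopes). They observed that it is necessary for certain coefficients, where a homothetic solution with a vertical tangent serves as a barrier, but not for all. They conjectured \cite[Remark 1]{AC1} that such a homothetic solution exists whenever $H$ is finite, and that it determines the optimal modulus.

We show that the problem is governed by the quantity
\begin{equation}\label{eq:Lambda}
\Lambda(P)=\sup_{0\leq p<P}\ \frac{1}{b(p)}\int_p^P\frac{(s-p)\alpha(s)}{b(s)}\,ds .
\end{equation}
An upper gradient bound holds at every positive time \emph{if and only if} $\Lambda(\infty)=\infty$. More precisely, let $G(t)$ be the best upper bound for $u'(\cdot,t)$ over solutions of all periods with initial modulus $\psi$, and let $\Gamma(t)=\sup\{P:\ t\Lambda(P)<1\}$. Then
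\begin{equation}\label{eq:main}
\tfrac12\,\Gamma(8t)\leq G(t)\leq\Gamma(t)\qquad\text{for all }t>0 .
\end{equation}
The time $T_*$ after which $G$ is finite satisfies
\begin{equation}\label{eq:wait}
\frac{1}{4\Lambda(\infty)}\leq T_*\leq\frac{1}{\Lambda(\infty)},
\end{equation}
and both constants in \eqref{eq:wait} are optimal. For a fixed period the same estimates hold with a correction which disappears as $t\to0$.

The method is to follow the Legendre transform $\beta(p,t)$ of a concave solution for all times. It satisfies $-\beta_t\beta_{pp}=\alpha(p)$, a parabolic Monge--Amp\`ere equation of the kind introduced by Krylov \cite{Kr}. The change of variable is the familiar one by which convex curves are described through their support functions. Averaging the equation in time gives the upper bound. The lower bound comes from a barrier which is a linear combination of $b$ and the integral in \eqref{eq:Lambda}.

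The modulus of continuity estimate of \cite{AC1} was extended to higher dimensions in \cite{AC2}, and to fully nonlinear equations by Li \cite{Li}. These papers obtain gradient bounds by comparison with one-dimensional solutions, and do not give a necessary and sufficient condition on the modulus. The persistence of jumps for equations like \eqref{eq:flow} was studied by Bertsch and Dal Passo \cite{BD}. There is also a link with free boundaries. For an increasing solution, $w=1/u'$ as a function of the height $y$ satisfies $w_t=\Phi(w)_{yy}$ with $\Phi'(w)=w^{-2}\alpha(1/w)$, and $T_*$ corresponds to a waiting time. For power nonlinearities, estimates of waiting times are classical \cite{ACK,Al,CS}, and they have been extended to doubly nonlinear equations \cite{GG,Dj}. The point of \eqref{eq:wait} is that it holds, with the same constants, for every nonlinearity.

The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:criterion} contains the criterion and the optimality of the constants. In Section \ref{sec:homothetic} we prove the existence part of the conjecture. In Section \ref{sec:critical} we characterize the coefficients for which the second part is true, and in Section \ref{sec:examples} we give a smooth coefficient for which it is false. Section \ref{sec:general} carries the results over to variable coefficients and to higher dimensions.

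\section{The upper bound for the gradient}\label{sec:upper}

In this section we fix notation, recall what we need from \cite{AC1}, and prove the right-hand inequality in \eqref{eq:main}. A function is \emph{regular} if its first time derivative and its spatial derivatives up to second order are continuous.

\begin{definition}
Let $0<\ell\leq\infty$. A \emph{modulus} is a bounded, positive, concave function $\psi$ on $(0,\ell)$. If $\ell<\infty$, let $\UU_\psi$ be the set of regular $2\ell$-periodic solutions of \eqref{eq:flow} with
$$
u(y,0)-u(x,0)\leq2\psi\left(\frac{y-x}{2}\right)\qquad\text{for }0<y-x<2\ell .
$$
If $\ell=\infty$, let $\UU_\psi$ be the set of regular periodic solutions, of any period, with $|u(y,0)-u(x,0)|\leq2\psi(|y-x|/2)$ for $x\neq y$. In both cases put
$$
G(t)=\sup\{u'(x,t):\ u\in\UU_\psi,\ x\in\RR\}.
$$
\end{definition}

We discuss only upper bounds for $u'$. Lower bounds follow by considering $-u$, which has coefficient $\alpha(-p)$ and modulus $\psi(\ell-\cdot)$, or $\psi$ if $\ell=\infty$.

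For $\ell<\infty$ we use the following results \cite[Theorems 2 and 3, Corollary 6]{AC1}.
\begin{enumerate}
\item[(A)] Let $\varphi\geq0$ be continuous on $[0,\ell]\times[0,T]$, except possibly at the two initial corners. Suppose it is a regular supersolution of \eqref{eq:flow} on $(0,\ell)\times(0,T]$, with $\varphi(\cdot,0)\geq\psi$. Then $u(y,t)-u(x,t)\leq2\varphi(\frac{y-x}2,t)$ for $u\in\UU_\psi$ and $0<y-x<2\ell$.
\item[(B)] The infimum $\psi_+$ of all such $\varphi$ is concave in $x$, equals $\psi$ at $t=0$, and is a regular solution on $(0,\ell)\times(0,\infty)$. It is the locally uniform limit on $(0,\ell)\times[0,\infty)$ of regular solutions $v_k$ which are concave on $[0,\ell]$, vanish at $0$ and $\ell$, and satisfy $v_k(\cdot,0)\leq\psi$. The odd periodic extension of each $v_k$ belongs to $\UU_\psi$.
\end{enumerate}
It follows that
\begin{equation}\label{eq:Gformula}
G(t)=\sup_k v_k'(0,t)=\sup_{0<x<\ell}\frac{\psi_+(x,t)}{x}.
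\end{equation}

From now on $b(p)=\sup_{0<x<\ell}\{\psi(x)-px\}$ for $p\geq0$. This function is non-negative, continuous, convex and non-increasing. For a positive continuous function $h$ we write
$$
I_P[h](p)=\int_p^P\frac{(s-p)\alpha(s)}{h(s)}\,ds,\qquad I[h]=I_\infty[h].
$$
When finite, $I_P[h]$ is convex and non-increasing, with second derivative $\alpha/h$. Thus $\Lambda(P)$ is the supremum of $I_P[b]/b$ on $[0,P)$. We set $\Lambda(P)=\infty$ if $b$ has a zero in $[0,P]$. The function $\Lambda$ is non-decreasing, and $\Lambda(P)\to\Lambda(\infty)$ as $P\to\infty$.

The case $\ell=\infty$ reduces to that of finite $\ell$. The function $\psi^m(x)=\psi(\min\{x,m-x\})$ is a modulus on $(0,m)$, and $\UU_\psi$ is the union of the sets $\UU_{\psi^m}$. We mark the quantities belonging to $\psi^m$ with a superscript. Then $G=\sup_mG^m$, and $b^m$ increases to $b$, locally uniformly by Dini's theorem.

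\begin{theorem}\label{thm:upper}
If $0<P<\infty$ and $T\Lambda(P)\geq1$, then $G(T)\leq P$. In other words, $G\leq\Gamma$.
\end{theorem}

Since $b$ is non-increasing, $\Lambda(P)\geq b(p)^{-2}\int_p^P(s-p)\alpha(s)\,ds$ for each $p\in[0,P)$. Keeping only this much of $\Lambda$ gives the estimate of \cite[Theorem 7]{AC1}.

\begin{proof}
Since $\Lambda^m\geq\Lambda$, we can assume $\ell<\infty$. Let $v$ be one of the $v_k$, and suppose $v'(0,T)>P$. By \eqref{eq:Gformula} it is enough to show that $T\Lambda(P)<1$. Define
\begin{equation}\label{eq:beta}
\beta(s,t)=\max_{0\leq x\leq\ell}\{v(x,t)-sx\}.
\end{equation}
Concavity gives $v_t\leq0$. Hence on $[0,P]\times[0,T]$ we have
$$
0<\beta(s,T)\leq\beta(s,t)\leq b(s),
$$
and the maximum in \eqref{eq:beta} is attained only at interior points. Let $X(s,t)$ be the largest of these, and put $q(s,t)=-v_t(X(s,t),t)\geq0$. The function $X$ is upper semicontinuous, so $q$ is Borel measurable.

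First fix $t>0$. Then $X$ is non-increasing in $s$, and $\beta_s=-X$ almost everywhere. Differentiating the identity $v'(X(s,t),t)=s$ gives $v''X_s=1$ for almost every $s$. By \eqref{eq:flow} this says $-X_s=\alpha(s)/q$. As $X$ is monotone and non-negative, $X(r,t)\geq\int_r^P\alpha(s)/q(s,t)\,ds$. Integrating in $r$, we find
\begin{equation}\label{eq:space}
b(p)\geq\beta(p,t)\geq\int_p^P\frac{(s-p)\alpha(s)}{q(s,t)}\,ds\qquad(0\leq p<P).
\end{equation}

Now fix $s$. The function $\beta(s,\cdot)$ is locally Lipschitz, and $\beta(s,\tau)\geq v(X(s,t),\tau)-sX(s,t)$ with equality at $\tau=t$. Hence $\beta_t=-q$ for almost every $t$, and
$$
\int_0^Tq(s,t)\,dt=\beta(s,0)-\beta(s,T)<b(s).
$$
The Cauchy--Schwarz inequality gives $\int_0^Tq(s,t)^{-1}\,dt>T^2/b(s)$. Integrating \eqref{eq:space} over $0<t<T$, we obtain
$$
T\,b(p)>T^2\,I_P[b](p)\qquad(0\leq p<P).
$$
Since $I_P[b]/b$ is continuous on $[0,P]$ and vanishes at $P$, this gives $T\Lambda(P)<1$.
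\end{proof}

\section{The lower bound for the gradient}\label{sec:lower}

In this section we show that Theorem \ref{thm:upper} is sharp. On a short period a solution can flatten simply because its oscillation decays, and we must allow for this. We put
$$
\mu(t)=\frac{\sup\psi_+(\cdot,t)}{\sup\psi}\quad\text{if }\ell<\infty,\qquad\qquad\mu(t)=1\quad\text{if }\ell=\infty .
$$
By (B), $\mu\leq1$ and $\mu(t)\to1$ as $t\to0$. Also $\mu>0$, since $\delta e^{-ct}\sin(\pi x/\ell)$ is a subsolution lying below $\psi$ when $\delta$ is small and $c$ is large.

\begin{theorem}\label{thm:lower}
For all $t>0$ and $0<P<\infty$,
$$
G(t)\geq P\left(1-\frac{4t\Lambda(P)}{\mu(t)^2}\right).
$$
In particular $\frac12\Gamma\left(8t/\mu(t)^2\right)\leq G(t)\leq\Gamma(t)$.
\end{theorem}

We prove a slightly more flexible statement.

\begin{lemma}\label{lem:barrier}
Let $h$ be positive, continuous, convex and non-increasing on $[0,P]$. Suppose that $\theta,\eta>0$ and $\theta h+\eta I_P[h]\leq b$ on $[0,P]$. Then for every $T>0$,
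$$
G(T)\geq P\left(1-\frac{T}{\theta\eta\,\mu(T)^2}\right).
$$
\end{lemma}

\begin{proof}
Suppose first that $\ell<\infty$. We can assume $T<\theta\eta\mu(T)^2$. Choose $0<\lambda<\mu(T)$ and $\sigma>1/(\lambda\eta)$ with $\sigma T<\lambda\theta$. Let $v=v_k$, and define $\beta$ by \eqref{eq:beta}. As $k\to\infty$, $\beta(\cdot,0)$ tends to $b$ pointwise. The convergence is uniform on $[0,P]$, because these functions have Lipschitz constant at most $\ell$. We can therefore fix $k$ so that
$$
\beta(\cdot,0)\geq\lambda b\ \text{ on }[0,P],\qquad\beta(0,T)\geq\lambda b(0).
$$
On $[0,P]\times[0,T]$ define
$$
w(p,t)=(\lambda\theta-\sigma t)h(p)+\lambda\eta I_P[h](p)-\lambda\theta h(P)\frac pP .
$$
Then $w\leq\beta$ where $t=0$. The same holds where $p=0$, since $\beta(0,t)\geq\beta(0,T)$, and where $p=P$, since $w(P,t)\leq0$.

Suppose that $\beta-w$ has a negative minimum, at a point $(p_0,t_0)$. Then $0<p_0<P$ and $t_0>0$. Take $t_j\uparrow t_0$, and let $x_j$ maximize $v(x,t_j)-p_0x$. We have
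$$
v(x_j,t_0)-v(x_j,t_j)\leq\beta(p_0,t_0)-\beta(p_0,t_j)\leq-\sigma h(p_0)(t_0-t_j).
$$
A limit point $x_0$ of the $x_j$ thus maximizes $v(x,t_0)-p_0x$, and $v_t(x_0,t_0)\leq-\sigma h(p_0)$. Since $v_t$ vanishes at the endpoints, $x_0$ is an interior point. Hence $v'(x_0,t_0)=p_0$ and $v''(x_0,t_0)\leq-\sigma h(p_0)/\alpha(p_0)$. By the inverse function theorem $\beta(\cdot,t_0)$ is $C^2$ near $p_0$, and
$$
\beta_{pp}(p_0,t_0)=-\frac1{v''(x_0,t_0)}\leq\frac{\alpha(p_0)}{\sigma h(p_0)} .
$$
On the other hand, $p_0$ remains a minimum point of $\beta-w$ at time $t_0$ if we replace $h$, in the first term of $w$, by a supporting line at $p_0$. Therefore
$$
\beta_{pp}(p_0,t_0)\geq\frac{\lambda\eta\,\alpha(p_0)}{h(p_0)}.
$$
These two inequalities contradict $\sigma\lambda\eta>1$.

It follows that $\beta(p,T)\geq w(p,T)\geq h(P)(\lambda\theta-\sigma T-\lambda\theta p/P)$. Since $\beta(p,T)>0$ implies $v'(0,T)>p$, we obtain $G(T)\geq P(1-\sigma T/(\lambda\theta))$. Now let $\lambda\to\mu(T)$ and $\sigma\to1/(\mu(T)\eta)$.

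Next suppose $\ell=\infty$. Given $0<\lambda<1$, the hypothesis holds for $b^m$ with constants $\lambda\theta$ and $\lambda\eta$ once $m$ is large. So it suffices to show that $\mu^m(T)\to1$. Let $M=\sup\psi$, $\bar\alpha=\max_{[-1,1]}\alpha$, $\delta>0$ and $R\geq2M$. On the interval $|x-m/2|\leq R$ the function
$$
M-\delta-\frac{M}{R^2}\left(\left(x-\frac m2\right)^2+2\bar\alpha t\right)
$$
is a subsolution of \eqref{eq:flow} which is negative at the endpoints. For large $m$ it starts below $\psi^m$, and so stays below $\psi^m_+$. Hence $\liminf\mu^m(T)\geq1-\delta/M-2\bar\alpha T/R^2$, and we let $\delta\to0$ and $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We can assume $\Lambda(P)<\infty$. Apply Lemma \ref{lem:barrier} with $h=b$, $\theta=1/2$ and $\eta=1/(2\Lambda(P))$. For the last statement, note that the first gives $G(t)\geq P/2$ whenever $P<\Gamma(8t/\mu(t)^2)$.
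\end{proof}

\section{Characterization of the regularizing moduli}\label{sec:criterion}

We call $\psi$ \emph{regularizing} if $G(t)<\infty$ for every $t>0$. Letting $P\to\infty$ in Theorems \ref{thm:upper} and \ref{thm:lower} gives the criterion.

\begin{corollary}\label{cor:criterion}
Let $0<\ell\leq\infty$. A modulus $\psi$ is regularizing if and only if $\Lambda(\infty)=\infty$, that is, if and only if $b$ has a zero or
$$
\sup_{p\geq0}\ \frac1{b(p)}\int_p^\infty\frac{(s-p)\alpha(s)}{b(s)}\,ds=\infty .
$$
Moreover $G(t)<\infty$ if $t\Lambda(\infty)>1$, and $G(t)=\infty$ if $4t\Lambda(\infty)<\mu(t)^2$.
\end{corollary}

For $\psi\equiv M$ we have $\Lambda(\infty)=H(0)/M^2$, and we recover \cite[Corollary 8]{AC1}. For $\ell=\infty$ the corollary gives \eqref{eq:wait}, with $T_*=\inf\{t>0:\ G(t)<\infty\}$.

\begin{theorem}\label{thm:constants}
Let $\ell=\infty$. Over all $\alpha$ and $\psi$ with $\Lambda(\infty)<\infty$, the infimum of $T_*\Lambda(\infty)$ is $\frac14$ and the supremum is $1$. Consequently neither the constant $1$ in Theorem \ref{thm:upper} nor the constant $4$ in Theorem \ref{thm:lower} can be decreased.
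\end{theorem}

\begin{proof}
For the infimum take $\psi\equiv1$. Let $\alpha(p)=(1+p)^{-2}$ on $[0,N]$, with $\int_N^\infty s\alpha(s)\,ds\leq1$. Then $\Lambda(\infty)\leq1+\log(1+N)$. Let $W(y,t)$ be the solution of the heat equation with initial data $(y-1)_+$, so that
$$
W(0,t)=\frac1{\sqrt{4\pi t}}\int_1^\infty(y-1)e^{-y^2/4t}\,dy .
$$
This increases from $0$ to $\infty$, and $t\log W(0,t)\to-\frac14$ as $t\to0$. So the time $t_N$ at which $W(0,t_N)=1/N$ satisfies $t_N\log N\to\frac14$.

Let $Y(\cdot,t)$ be the inverse of the function
$$
y\mapsto\frac{y-1+NW(y,t)}{1+N},
$$
which solves the heat equation and has slope between $1/(1+N)$ and $1$. Then $Y_t=Y''/(Y')^2$. Hence $\varphi=Y-x$ has slope in $[0,N]$ and solves \eqref{eq:flow}. Also $\varphi(x,0)=1$ for $x\geq0$, and $\varphi(0,t)\geq0$ for $t\leq t_N$, with equality at $t_N$. By (A), applied for each period, $G(t_N)\leq N$. Thus $T_*\Lambda(\infty)\leq t_N(1+\log(1+N))$, which tends to $\frac14$.

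For the supremum choose $\alpha$ so that $d\nu=s\alpha(s)\,ds$ is a probability measure on $(0,\infty)$. Then $H(p)=\int(1-p/s)_+\,d\nu(s)$. Let $\psi(x)=\inf_{p\geq0}\{\eps+H(p)+px\}$, so that $b=\eps+H$ and $\Lambda(\infty)\leq\eps^{-2}$. Lemma \ref{lem:barrier} applies for every $P$ with $h=1$, $\theta=\eps$ and $\eta=1$, and gives $T_*\geq\eps$. Taking $p=0$ in \eqref{eq:Lambda}, we find
$$
T_*\Lambda(\infty)\geq\frac{\eps}{1+\eps}\int\frac{d\nu(s)}{\eps+H(s)} .
$$
Let $\nu$ converge weakly to the point mass at $1$. Then $H\to(1-p)_+$ uniformly, and the right-hand side tends to $1/(1+\eps)$. Finally let $\eps\to0$.
\end{proof}

\section{Existence of homothetic solutions}\label{sec:homothetic}

The conjecture in \cite{AC1} concerns solutions of the form
\begin{equation}\label{eq:homothetic}
v(x,t)=\sqrt{-2t}\;v_0\!\left(\frac{x}{\sqrt{-2t}}\right),\qquad v_0(0)=0,\quad v_0'(0+)=\infty,
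\end{equation}
with $v_0$ defined on some interval $[0,C)$. (The factor $2$ is only a normalization.) Equation \eqref{eq:flow} becomes $\alpha(v_0')v_0''=-(v_0-xv_0')$.

\begin{definition}
A \emph{profile} is a positive solution on $[0,\infty)$ of
\begin{equation}\label{eq:ode}
ff''=\alpha
\end{equation}
which tends to zero at infinity.
\end{definition}

Given a profile, put $v_0(x)=\inf_{p\geq0}\{f(p)+px\}$. At the point $x=-f'(p)$ we have $v_0'=p$, $v_0''=-1/f''$ and $v_0-xv_0'=f$. So we obtain a solution \eqref{eq:homothetic} with $C=-f'(0)$.

Conversely, given \eqref{eq:homothetic}, the function $y=v_0-xv_0'$ satisfies $y'=xy/\alpha(v_0')$, and so has a fixed sign. It is positive, since $v_0$ cannot be convex. Thus $v_0$ is strictly concave, and $y$, as a function of $p=v_0'$, solves \eqref{eq:ode} for large $p$ and tends to zero. It extends to a profile. Indeed a positive non-increasing solution of \eqref{eq:ode} can always be continued backwards to $p=0$, since $f''$ stays bounded.

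Equation \eqref{eq:ode} is a singular Emden--Fowler equation; see \cite{Us,Ta} for the asymptotic theory of such equations. We do not know of an earlier proof of the following statement without further assumptions on $\alpha$.

\begin{theorem}\label{thm:existence}
A profile, and hence a homothetic solution \eqref{eq:homothetic}, exists if and only if $\int_0^\infty s\alpha(s)\,ds<\infty$.
\end{theorem}

\begin{proof}
Let $f$ be a positive non-increasing solution of \eqref{eq:ode} on $[0,\infty)$, with limit $\eps\geq0$. Integrating twice from infinity, and then using $f(s)\leq f(p)$ for $s\geq p$, we obtain
\begin{equation}\label{eq:integral}
f=\eps+I[f],\qquad f\geq\sqrt H .
\end{equation}
This proves necessity. Now assume $H(0)<\infty$, and let $Z\subset\RR^2$ be the set of initial values $(f(0),f'(0))$ of all such solutions.

\smallskip\noindent\textbf{Step 1:} \emph{For each $\eps>0$ there is exactly one such solution with limit $\eps$, and its initial value $\zeta(\eps)$ depends continuously on $\eps$.}

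Given $\eps_0>0$, choose $R$ with $H(R)<\eps_0^2$. For $\eps\geq\eps_0$ the map $f\mapsto\eps+I[f]$ is a contraction, uniformly in $\eps$, on the bounded continuous functions $f\geq\eps_0$ on $[R,\infty)$. Its fixed point depends continuously on $\eps$, and so does $f'(R)=-\int_R^\infty\alpha/f$. Continuing backwards to $p=0$ proves the claim.

The map $\zeta$ is injective, by uniqueness for the initial value problem. Since $f(0)\geq\eps$, it extends to a continuous injection of $(0,\infty]$ into the sphere $\RR^2\cup\{\infty\}$, with $\zeta(\infty)=\infty$.

\smallskip\noindent\textbf{Step 2:} \emph{$Z$ is closed and $\RR^2\setminus Z$ is connected.}

Closedness follows from the bounds $\sqrt H\leq f\leq f(0)$ and continuous dependence on initial values. The set $Z$ lies in the open quadrant $Q=(0,\infty)\times(-\infty,0)$, whose complement is connected.

Take a point of $Q\setminus Z$, and let $f$ be the corresponding solution. It cannot decrease to zero at a finite point $N$: convexity would give $f(s)\leq C(N-s)$, and then \eqref{eq:ode} would force $f'\to+\infty$. Hence there is $N$ with $f(N)>0$ and $f'(N)=0$. For each $n\in[0,N]$, solve \eqref{eq:ode} backwards from $p=n$ with value $f(N)$ and derivative $0$. The initial values of these solutions form a path from the given point to $(f(N),0)\notin Q$. The path avoids $Z$, because each of these solutions increases immediately beyond $n$.

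\smallskip\noindent\textbf{Step 3:} \emph{$Z$ contains a point which is not on the curve $\zeta$.}

Suppose instead that $Z\cup\{\infty\}=\zeta((0,\infty])$. Let $\Omega$ be the set of limit points of $\zeta(\eps)$ in the sphere as $\eps\to0$. It is non-empty and compact, and by Step 2 it is contained in $\zeta((0,\infty])$. Choose $e\in(0,\infty]$ with $\zeta(e)\in\Omega$.

Suppose that $\zeta(a)\notin\Omega$ for some $a<e$. The sets $K_1=\zeta((0,a])\cup\Omega$ and $K_2=\zeta([a,\infty])$ are compact and connected, $K_1$ being the closure of $\zeta((0,a])$. Their intersection is the disjoint union of $\{\zeta(a)\}$ and the non-empty closed set $\Omega\cap K_2$. Janiszewski's theorem states that two compact connected sets with disconnected intersection together separate the plane \cite[Theorem B]{Bi}. Applying it after stereographic projection from a point outside $K_1\cup K_2=Z\cup\{\infty\}$, we contradict Step 2.

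Therefore $\zeta((0,e])\subset\Omega$, and so $\zeta((0,\delta])$ is a dense subset of $\Omega$ for every small $\delta$. By injectivity, each of the compact sets $\Omega\cap\zeta([1/j,\infty])$ is nowhere dense in $\Omega$. Since these sets cover $\Omega$, we contradict Baire's theorem.

\smallskip
By Step 1, the point found in Step 3 is the initial value of a solution with limit zero.
\end{proof}

\section{Critical moduli}\label{sec:critical}

In this section we ask whether a homothetic solution separates the regularizing moduli from the others. We assume $H(0)<\infty$. The criterion of Corollary \ref{cor:criterion} depends only on $b(p)$ for large $p$, hence only on $\psi$ near zero, so we can take $\ell=\infty$.

Let $\BB$ be the set of positive, continuous, convex, non-increasing functions on $[0,\infty)$. Its elements are exactly the transforms $b$ of the moduli $\psi$ for which $\psi(x)/x$ is unbounded, and $\psi(x)=\inf_{p\geq0}\{b(p)+px\}$. The correspondence preserves order, and $cb$ corresponds to $c\psi(x/c)$. In particular, if $f$ is a profile then $b\geq cf$ says that $\psi$ lies above the homothetic solution at time $-c^2/2$.

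\begin{definition}
A function $b\in\BB$ is \emph{singular} if $I[b]\leq Cb$ for some $C$, that is, if its modulus is not regularizing. A function $\phi\in\BB$ is \emph{critical} if the singular functions are precisely those $b\in\BB$ with $\inf b/\phi>0$.
\end{definition}

We read the second part of the conjecture as the statement that profiles are critical. This is what happens for the special coefficients in \cite[Remark 1]{AC1}. A weaker reading is also considered in Theorem \ref{thm:counter} below.

Three observations will be used repeatedly. Profiles are singular, by \eqref{eq:integral}. If $b$ is singular and $\tilde b\geq cb$ with $c>0$, then $\tilde b$ is singular. Finally, since $I[b]\geq H/b$, every singular $b$ satisfies $b\geq c\sqrt H$ for some $c>0$.

\begin{theorem}\label{thm:critical}
Let $f$ be a profile. If $\inf b/f>0$ then $b$ is singular, and if $b/f\to0$ at infinity then $b$ is not singular. Furthermore, the following are equivalent:
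\begin{enumerate}
\item[(a)] there exists a critical function;
\item[(b)] $f$ is critical;
\item[(c)] $I[\sqrt H]\leq C\sqrt H$ for some constant $C$.
\end{enumerate}
When these hold, $f$ is comparable to $\sqrt H$.
\end{theorem}

\begin{proof}
The first statement follows from the observations above. If $b\leq\eps f$ on $[p,\infty)$, then $I[b](p)\geq f(p)/\eps\geq b(p)/\eps^2$, which proves the second.

Suppose (c) holds. By \eqref{eq:integral}, $\sqrt H\leq f=I[f]\leq I[\sqrt H]\leq C\sqrt H$. Every singular $b$ therefore satisfies $\inf b/f>0$, and (b) holds. Clearly (b) implies (a).

Now let $\phi$ be critical. Then $\phi$ is singular, and $\phi\to0$ because $\inf f/\phi>0$. If $\phi\leq C\sqrt H$, then
$$
I[\sqrt H]\leq CI[\phi]\leq C'\phi\leq C''\sqrt H,
$$
which is (c). So suppose that $\liminf_{q\to\infty}H(q)/\phi(q)^2=0$. We reach a contradiction by finding a singular $b$ with $\inf b/\phi=0$.

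Let $\mathcal X=\{h\in\BB:\ I[h](0)<\infty\}$, and note that $\phi\in\mathcal X$. Say that $h_j\to h$ in $\mathcal X$ if the convergence is locally uniform and $\int_0^\infty|1/h_j-1/h|\,s\alpha(s)\,ds\to0$. With the obvious metric $\mathcal X$ is complete, since the limit of a Cauchy sequence is monotone and positive almost everywhere. For $h\in\mathcal X$ put $\hat h=h+I[h]\in\BB$. This function is singular, because $I[\hat h]\leq I[h]\leq\hat h$. The sets
$$
\mathcal O_n=\{h\in\mathcal X:\ \hat h(q)<3\phi(q)/n\text{ for some }q\}
$$
are open. By Baire's theorem it suffices to show that they are dense.

Given $h\in\mathcal X$, let $h_1(s)=(h(s)-\delta s)_++\eps\phi(s)$. By dominated convergence, $h_1\to h$ in $\mathcal X$ as first $\delta\to0$ and then $\eps\to0$. Fix $\delta$ and $\eps$. For $q$ large enough that $h_1(q)=\eps\phi(q)$, define
$$
h_2=(h_1-h_1(q))_++\frac{\phi(q)}n .
$$
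Considering $s\leq q$ and $s\geq q$ separately, we see that $h_2\geq\min\{\eps,1/n\}\phi$. So $h_2\to h_1$ in $\mathcal X$ as $q\to\infty$, again by dominated convergence. Since $h_2$ is constant on $[q,\infty)$,
$$
\hat h_2(q)=\frac{\phi(q)}n+\frac{nH(q)}{\phi(q)} .
$$
There are arbitrarily large $q$ with $H(q)\leq\phi(q)^2/n^2$, and for these $h_2\in\mathcal O_n$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we apply the results to particular coefficients. We take $\ell=\infty$, and write $g\asymp h$ if the ratio lies between two positive constants.

\begin{example}
Let $\alpha(p)\asymp(1+p)^{-\gamma}$ for $p\geq0$, and let $\psi(x)=\min\{x^\kappa,1\}$ with $0<\kappa<1$ and $\gamma<2/(1-\kappa)$. Then $b(p)\asymp(1+p)^{-\kappa/(1-\kappa)}$, and $\Lambda(P)\asymp P^{2/(1-\kappa)-\gamma}$ for large $P$. By \eqref{eq:main},
$$
G(t)\asymp t^{-\frac{1-\kappa}{2-(1-\kappa)\gamma}}\qquad\text{as }t\to0 .
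$$
Thus the rates obtained as upper bounds in \cite[Section 6]{AC1} are attained.
\end{example}

\begin{example}\label{exa:doubling}
Suppose that $H(0)<\infty$ and $\alpha(p)\leq C\alpha(2p)$ for $p\geq0$. Put $E(p)=\int_p^\infty s\alpha(s)\,ds$. Then $H(p)\leq E(p)\leq\frac C4E(2p)\leq\frac C2H(p)$. Hence
$$
I[\sqrt H](p)\leq C'\int_p^\infty\frac{s\alpha(s)}{\sqrt{E(s)}}\,ds=2C'\sqrt{E(p)}\leq C''\sqrt{H(p)} .
$$
By Theorem \ref{thm:critical}, the full conjecture holds for these coefficients, and \eqref{eq:AC} is necessary as well as sufficient.
\end{example}

\begin{example}
For $\alpha(p)=e^{-|p|}$ the function $f(p)=2e^{-p/2}$ is a profile. If $\psi(x)=cx\log(1/x)$ near zero, then $b(p)=ce^{-1-p/c}$ for large $p$. So $\psi$ is regularizing if and only if $c<2$. In particular a constant multiple of a regularizing modulus need not be regularizing.
\end{example}

\begin{remark}
As in the sharpness theorem of \cite{AC1}, we have assumed that the modulus is concave. Let $\omega$ be merely bounded, positive, non-decreasing and subadditive. Since $\omega(y)\leq(1+y/x)\omega(x)$, its least concave majorant $\psi$ satisfies $\psi/2\leq\omega\leq\psi$. So \eqref{eq:main} bounds the gradient for $\omega$ from above in terms of $\psi$, and from below in terms of $\psi/2$. The transform of $\psi/2$ is $b(2p)/2$. Under the hypothesis of Example \ref{exa:doubling}, a change of variable shows that this is singular whenever $b$ is. In that case $\omega$ is regularizing exactly when $\psi$ is. For other coefficients we do not have an exact criterion for non-concave moduli.
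\end{remark}

The last example disproves the second part of the conjecture. It does so even if one may choose the homothetic solution after seeing the modulus.

\begin{theorem}\label{thm:counter}
There is a smooth, positive, even coefficient $\alpha$, non-increasing on $[0,\infty)$ and with $H(0)<\infty$, for which there exist:
\begin{enumerate}
\item[(i)] a regularizing modulus with $b\asymp\sqrt H$, so that \eqref{eq:AC} fails;
\item[(ii)] two moduli which are not regularizing, but whose minimum is;
\item[(iii)] a modulus which is not regularizing, but which does not lie above any homothetic solution \eqref{eq:homothetic}, at any negative time, on any interval $(0,\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For integers $k\geq0$ let $\eps_k=1/(k+1)!$ and $r_k=\eps_{k+1}/\eps_k=1/(k+2)$. Choose $\alpha$ smooth, even and non-increasing on $[0,\infty)$, with
$$
\alpha=\eps_k^2\quad\text{on }[k,k+1-r_k].
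$$
Let $b_0$, $b_1$ and $b_2$ be the piecewise linear functions interpolating the values $\eps_k$ at all, at even and at odd $k$ respectively, with $b_2$ extended linearly to $[0,1]$. The sequence $\eps_k$ is convex, so all three belong to $\BB$. The constants below do not depend on $k$.

(i) Let $k\leq s\leq k+1$. Then $b_0(s)\asymp\eps_k(k+1-s+r_k)$. We have
$$
H(s)\leq\tfrac12\eps_k^2(k+1-s)^2+\sum_{j>k}(j+1-k)\eps_j^2\leq Cb_0(s)^2 .
$$
Also $H(s)\geq\frac12\eps_k^2(k+1-r_k-s)_+^2$ and $H(s)\geq H(k+1)\geq\frac18\eps_{k+1}^2$. Hence $\sqrt H\asymp b_0$.

Next, $\int_j^{j+1}\alpha/b_0\leq C\eps_j\log(j+3)$ for every $j$. For large $k$, the interval $[k+\frac12,k+1-r_k]$ contributes at least $c\eps_k\log k$ to $I[b_0](k)$. Therefore
\begin{equation}\label{eq:log}
I[b_0](k)\asymp\eps_k\log k\qquad\text{for large }k .
\end{equation}
Since $b_0(k)=\eps_k$, the function $b_0$ is not singular.

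(ii) For even $j$ we have $b_1(s)\asymp\eps_j(j+2-s)+\eps_{j+2}$ on $[j,j+2]$. Splitting this interval at $j+1$ gives
$$
\int_j^{j+2}\frac{\alpha}{b_1}\leq C\eps_j+Cr_j^2\eps_j\log\left(1+\frac1{r_jr_{j+1}}\right)\leq C\eps_j .
$$
So if $k$ is even and $k\leq p\leq k+2$, then
$$
I[b_1](p)\leq C(k+2-p)\eps_k+C\sum_{j>k,\ j\text{ even}}(j+2-k)\eps_j\leq Cb_1(p).
$$
Thus $b_1$ is singular, and in the same way so is $b_2$. The minimum of the two moduli has a transform which is convex and at most $\min\{b_1,b_2\}$, hence at most $b_0$ on $[1,\infty)$. By (i) this minimum is regularizing.

(iii) Suppose that the modulus of $b_1$ lies above a homothetic solution near zero. Then $f\leq Cb_1$ for some profile $f$, so $f(k)\leq C\eps_k$ for even $k$. By \eqref{eq:integral} we have $f\geq\sqrt H\geq cb_0$, and then \eqref{eq:log} gives
$$
f(k+1)=I[f](k+1)\leq C\eps_k\rho_k,\qquad\text{where }\rho_k=r_k\log k .
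$$
By convexity, $f(s)\leq C\eps_k(k+1-s+\rho_k)$ on $[k,k+1]$ for large even $k$. Hence
$$
C\eps_k\geq f(k)=I[f](k)\geq c\,\eps_k\int_{r_k}^{1/2}\frac{d\xi}{\xi+\rho_k}\geq c\,\eps_k\log\frac1{4\rho_k}.
$$
This is impossible for large $k$, since $\rho_k\to0$.
\end{proof}

\section{Variable coefficients and several space variables}\label{sec:general}

The estimates pass to other equations which are controlled by \eqref{eq:flow}. Suppose first that $\ell<\infty$ and $u_t=\tilde\alpha(x,t,u,u')u''$, where $\tilde\alpha(x,t,z,p)\geq\alpha(p)$ is $2\ell$-periodic in $x$. By \cite[Theorem 10]{AC1}, $\psi_+$ is still a modulus of continuity for regular $2\ell$-periodic solutions with initial modulus $\psi$. Hence $u'(x,t)\leq\Gamma(t)$ for these equations too.

In higher dimensions we take $\alpha$ even and $\ell=\infty$, and consider
\begin{equation}\label{eq:nD}
\frac{\partial u}{\partial t}=a^{ij}(Du,t)D_iD_ju,\qquad a^{ij}(p,t)\xi_i\xi_j\geq\alpha(|p|)\frac{(p\cdot\xi)^2}{|p|^2}\quad(p\neq0),
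\end{equation}
where $(a^{ij})$ is positive semi-definite. The equation is \emph{isotropic} if the matrix $(a^{ij})$ has eigenvalue $\alpha(|p|)$ in the direction $p$, and is a multiple of the identity, depending only on $|p|$, on the orthogonal complement.

\begin{theorem}
Let $u$ be a regular solution of \eqref{eq:nD} on $\RR^n$, periodic with respect to some lattice, with $|u(y,0)-u(x,0)|\leq2\psi(|y-x|/2)$. Then $|Du(x,t)|\leq G(t)\leq\Gamma(t)$. For isotropic equations $G(t)$ is the best bound for this class of solutions, so that \eqref{eq:main}, \eqref{eq:wait} and the criterion of Corollary \ref{cor:criterion} hold in every dimension.
\end{theorem}

\begin{proof}
We use \cite[Theorem 3.1]{AC2}: if $\varphi$ is a regular, non-negative supersolution of \eqref{eq:flow}, non-decreasing in its first argument and with $\varphi(\cdot,0)\geq\psi$, then $|u(y,t)-u(x,t)|\leq2\varphi(|y-x|/2,t)$. By periodicity, that argument needs $\varphi$ only on $[0,D]$, where $D$ is the diameter of a period cell.

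Take $m>4D$. Since $\alpha$ is even, $\psi^m_+$ is symmetric about $m/2$. Being concave, it is non-decreasing on $(0,m/2]$. Given $0<\eps<D$, the function
$$
\varphi(z,t)=\psi^m_+(z+\eps,t+\delta)+\eps
$$
therefore satisfies the hypotheses on $[0,D]$ when $\delta>0$ is small. Letting $\delta\to0$ and then $\eps\to0$, and using \eqref{eq:Gformula}, we obtain $|Du(x,t)|\leq G^m(t)\leq G(t)$.

In the isotropic case every $u\in\UU_\psi$, regarded as a function of $x_1$ on $\RR^n$, solves \eqref{eq:nD}. So no smaller bound is possible.
\end{proof}

\end{document}
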